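\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{example}{\par\smallskip\noindent\textbf{Example:} }{\par\smallskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\glmn}{\gl_{\mathsf m|\mathsf n}}
\newcommand{\sP}{\mathsf P}
\newcommand{\bt}{\bar\theta}
\newcommand{\Bad}{\Theta_{\rm not}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ber}{Ber}

\title{Wronskian Bethe equations for rational $\glmn$ spin chains\\ at arbitrary inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}

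\begin{document}
\maketitle

\begin{abstract}
The Bethe algebra of a rational $\glmn$ spin chain in the defining representation is known to be isomorphic to the algebra of the Wronskian Bethe equations if the twist is generic or trivial and $\theta_p+\hbar\ne\theta_q$ for $p<q$. We describe the chain for any diagonalisable twist and with no condition on the inhomogeneities. The space of states of each sector is identified with an explicit ideal of functions on the variety of solutions.

This gives a necessary and sufficient condition for an individual solution to have a one-dimensional eigenspace, in terms of the cyclic order of the inhomogeneities and the ranks of three matrices of Q-functions. We then find, in every sector, the exact set of inhomogeneities at which the isomorphism fails. For a large class of solutions we also prove a product formula for the dimension of the eigenspace.
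\end{abstract}

\section*{Notations}
\begin{tabular}{rl}
$p,q,r,\ell$ & sites of the chain, from $1$ to $L$\\
$\theta_\ell$, $\bt_\ell$ & inhomogeneities as variables and as numbers\\
$\chi_\ell$, $Q(u)$ & their elementary symmetric polynomials, $Q(u)=\prod_\ell(u-\theta_\ell)$\\
$\Delta_{pq}$, $\Delta$ & $\Delta_{pq}=\theta_p-\theta_q+1$, \ $\Delta=\prod_{p<q}\Delta_{pq}$\\
$G$, $g$ & twist and its eigenvalues\\
$\Lambda$, $U$, $d$ & a sector, its space of states, $d=\dim U$\\
$\B$, $\W$ & Bethe and Wronskian algebras of the sector\\
$[p<q]$ & $1$ if $p<q$, and $0$ otherwise
\end{tabular}

\section{Introduction}
The question whether the Bethe equations describe all states of a spin chain, and nothing else, goes back to Bethe \cite{Bethe}. For rational chains it is best posed as a comparison of two algebras. The Bethe algebra is generated by the transfer matrices. The Wronskian algebra consists of functions on the scheme of solutions of a Wronskian equation for Baxter polynomials.

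Mukhin, Tarasov and Varchenko identified the two for $\gl_2$ \cite{MTV09} and for $\gl_{\mathsf m}$ \cite{MTV14}. Lu and Mukhin treated $\gl_{1|1}$ \cite{LM}. Chernyak, Leurent and Volin treated all $\glmn$ chains in the defining representation \cite[Theorems 4.5 and 4.6]{CLV}. They showed that each symmetry sector is the regular representation of the Wronskian algebra, provided that the twist is generic or trivial and that
\begin{equation}\label{old}
\theta_p+\hbar\neq\theta_q\qquad\text{for all }p<q .
\end{equation}

Condition \eqref{old} makes the chain a cyclic Yangian module. When it fails, distinct solutions still match distinct eigenvalues \cite[Theorem 4.3]{CLV}, but that theorem gives no information on the eigenspaces. It is observed in \cite{CLV} that \eqref{old} is not necessary, and the set $\Bad$ of inhomogeneities at which the two algebras differ is left undetermined. Resonant inhomogeneities do occur in applications, for instance in spin Calogero--Sutherland models \cite{FLLS}.

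In this paper we drop \eqref{old} and allow any diagonalisable twist. Our results are as follows.
\begin{itemize}
\item For all inhomogeneities, a sector is the specialisation of an explicit ideal $J$ of functions on the variety of solutions (Theorem~\ref{ideal}). The regular representation of \cite{CLV} is the case in which $J$ is the unit ideal.
\item Call a \emph{crossing} four sites which carry, in cyclic order, the values $a,a+\hbar,a,a\pm\hbar$. A solution has an eigenspace of dimension greater than one if and only if there is a crossing at which its Q-functions satisfy an explicit rank condition (Theorem~\ref{criterion}).
\item In every sector, $\Bad$ is an explicit union of affine subspaces of codimension three (Theorem~\ref{sector}).
\item For the solutions that we call separated, the dimension of the eigenspace is given by a product formula (Theorem~\ref{dimension}). This dimension can grow exponentially with $L$.
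\end{itemize}

Section~\ref{sec:def} fixes the definitions and reduces the problem to a bosonic one with a degenerate twist, a possibility indicated in \cite[Section 5]{CLV}. Section~\ref{sec:gen} extends the generic isomorphism to such twists, following the scheme of \cite{MTV14,CLV}. Section~\ref{sec:ideal} constructs the ideal. Section~\ref{sec:spec} proves the two criteria, and Section~\ref{sec:dim} computes dimensions of eigenspaces.

\section{Definitions and basic properties}\label{sec:def}
\subsection{Transfer matrices}
We assume $L\ge2$ and $\hbar\neq0$, and rescale to $\hbar=1$. Let $V=\CC^{\mathsf m|\mathsf n}$, let $G$ be an invertible diagonal matrix, and let $P_{pq}$ be the graded permutation of two factors of $V^{\otimes L}$. For the auxiliary space $\wedge^kV\subset V^{\otimes k}$, let $\sP_\ell$ be the sum of the $k$ permutations of the site $\ell$ with an auxiliary factor. Set
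\begin{equation}\label{T}
T_k(u)=\operatorname{str}_{\wedge^kV}\,G\,(u-\theta_L+\sP_L)\cdots(u-\theta_1+\sP_1),\qquad T_0(u)=Q(u).
\end{equation}
Define $H_s(u)$ in the same way with the auxiliary space $S^sV$. Up to scalar factors and shifts of $u$, these are the fused transfer matrices used in \cite{CLV}. The coefficients of the $T_k(u)$ commute, and they generate the Bethe algebra.

Let $s_\ell$ exchange $\theta_\ell$ and $\theta_{\ell+1}$. The Yang--Baxter equation gives
\begin{equation}\label{braid}
r_\ell\,T_k(u;\theta)=T_k(u;s_\ell\theta)\,r_\ell,\qquad r_\ell=1+(\theta_\ell-\theta_{\ell+1})P_{\ell,\ell+1}.
\end{equation}
The operator $r_\ell$ is invertible unless $\theta_\ell-\theta_{\ell+1}=\pm1$. We also use the familiar formula
\begin{equation}\label{tp}
t_p:=T_1(\theta_p)=R_{p,p-1}\cdots R_{p1}\,G_p\,R_{pL}\cdots R_{p,p+1},\qquad R_{pq}=\theta_p-\theta_q+P_{pq}.
\end{equation}

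\subsection{Sectors}
Let $V_g$ be the eigenspaces of $G$. The transfer matrices commute with $\bigoplus_g\gl(V_g)$. By Schur--Weyl duality \cite{BR}, the irreducible constituents of $V^{\otimes L}$ under this algebra are labelled by collections $\Lambda=(\lambda^g)$ of Young diagrams with $L$ boxes in total, each fitting in the hook of $V_g$. We call $\Lambda$ a \emph{sector} and discard its empty diagrams.

The multiplicity space $U=U_\Lambda$ is the $S_L$-module induced from the product of the Specht modules of shapes $\lambda^g$. Its dimension is $d=L!/\prod h$, where $h$ runs over the hook lengths of all the $\lambda^g$. For generic twist $U$ is a weight space, and each $\lambda^g$ is a row or a column. For $G=1$ it is a space of highest-weight vectors.

We write $\B$ for the Bethe algebra acting on $\M=U\otimes\CC[\theta]$, and $\B(\bt)$ for its image in $\operatorname{End}U$ at $\theta=\bt$.

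\begin{lemma}\label{boson}
The action of $\Ber(1-zG)^{-1}\sum_k(-z)^kT_k(u)$ on $U_\Lambda$ depends only on $\Lambda$, and not on $V$.
\end{lemma}
\begin{proof}
Let $V=V'\oplus V''$ be a splitting into coordinate subspaces. The transfer matrices preserve weights, so they preserve $V'^{\otimes L}$. In their matrix elements on this subspace, each $\sP_\ell$ contributes only through generators of $\gl(V')$. These act on the first factor of $\wedge V=\wedge V'\otimes\wedge V''$. The supertrace over the second factor gives $\Ber(1-zG|_{V''})$. This proves the claim for the pair $V'\subset V$, and any two spaces embed in their direct sum.
\end{proof}

From now on we therefore take $V=\CC^N$ purely even, with $\dim V_g$ equal to the number $N_g$ of rows of $\lambda^g$. We realise $U$ as a space of highest-weight vectors. Then $T_k=0$ for $k>N$, and $T_N(u)=\det G\cdot Q(u+1)$.

Let $\tau f(u)=f(u-1)$. Let $\mathsf T(u)$ be the monodromy matrix divided by $Q(u)$, so that $\mathsf T_{ij}=\delta_{ij}+\mathcal E_{ji}/u+\cdots$, where $\mathcal E_{ij}$ are the global $\gl_N$ generators. We use two standard identities, the row determinant formula and the MacMahon theorem \cite{MTV07,MR}. In the normalisation \eqref{T} they read
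\begin{gather}
\D:=Q(u)^{-1}\sum_k(-1)^kT_k(u)\tau^k=\operatorname{rdet}\bigl(1-G\,\mathsf T(u)\tau\bigr),\label{rdet}\\
\sum_k(-1)^kT_k(u)H_{s-k}(u-s+1)=0\qquad(s\ge1),\label{mac}
\end{gather}
where $H_s=0$ for $s<0$.

Transposition turns $T_k$ into the transfer matrix of the reversed chain. Hence the eigenspaces of a chain have the same dimensions as the left eigenspaces of the reversed chain.

\subsection{Wronskian Bethe equations}
Put $d_{g,j}=\lambda^g_j+N_g-j$ for $1\le j\le N_g$, and introduce the polynomials
\begin{equation}\label{f}
f_{g,j}(u)=u^{d_{g,j}}+\sum_e c_{g,j,e}\,u^e,\qquad 0\le e<d_{g,j},\quad e\notin\{d_{g,1},\dots,d_{g,N_g}\}.
\end{equation}
There are $L$ coefficients $c$. Their degrees $\deg c_{g,j,e}=d_{g,j}-e$ are the hook lengths of $\Lambda$. Form the $N\times(N+1)$ matrix
\[
C^+(u)=\bigl(g^{-k}f_{g,j}(u-k)\bigr),\qquad k=0,\dots,N,
\]
whose rows are labelled by the pairs $(g,j)$. Let $C(u)$ consist of its columns $1,\dots,N$, and $C^-(u)$ of its columns $1,\dots,N-1$. The columns $0,\dots,N-1$ form $C(u+1)$, up to a rescaling of the rows.

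The \emph{Wronskian Bethe equations} are
\begin{equation}\label{WBE}
\det C(u)\propto Q(u).
\end{equation}
We shall see that $\det C$ has degree $L$ and a numerical leading coefficient. So \eqref{WBE} makes the \emph{Wronskian algebra} $\W=\CC[c]$ an algebra over $\CC[\chi]$. Let $T^\W_k(u)$ be the minor of $C^+(u)$ without the column $k$, divided by this leading coefficient. Then
\begin{equation}\label{TQ}
\sum_k(-1)^kT^\W_k(u)\,g^{-k}f_{g,j}(u-k)=0 .
\end{equation}

\section{Completeness and faithfulness for any twist}\label{sec:gen}
\begin{lemma}\label{free}
$\W$ is a free $\CC[\chi]$-module with a homogeneous basis $b_1,\dots,b_d$ such that
\begin{equation}\label{hilb}
\sum_iz^{\deg b_i}=\prod_{\ell=1}^L(1-z^\ell)\Big/\prod_h(1-z^h).
\end{equation}
\end{lemma}
\begin{proof}
Set $\deg u=1$ and expand $f_{g,j}(u-k)$ in Taylor series. The part of $\det C$ of highest total degree is a multiple of $\prod_g\operatorname{Wr}_g$, where $\operatorname{Wr}_g$ is the ordinary Wronskian of $f_{g,1},\dots,f_{g,N_g}$. The multiplier is a non-zero confluent Vandermonde determinant. The product has degree $L$ in $u$ and a numerical leading coefficient.

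Suppose that this product is a multiple of $u^L$. Then, for each $g$, the orders of vanishing at $0$ in the span of the $f_{g,j}$ have the same sum as the degrees. When both are listed increasingly, each order is at most the corresponding degree. So they coincide, and $c=0$.

Thus the top-degree parts of $\chi_1,\dots,\chi_L$ form a homogeneous system of parameters of $\CC[c]$, of degrees $1,\dots,L$. The lemma follows.
\end{proof}

\begin{theorem}\label{generic}
There is an isomorphism of $\CC[\chi]$-algebras $\varphi:\W\to\B$ with $\varphi(T_k^\W)=T_k$. The matrix entries of $\varphi(b)$ have degree at most $\deg b$ in $\theta$. For generic $\bt$, the algebra $\B(\bt)$ is diagonalisable with simple spectrum.
\end{theorem}
\begin{proof}
\emph{Definition of $\varphi$.} Let $\D_g$ be $\D$ with $\tau$ replaced by $g^{-1}\tau$. Consider the entries of $1-g^{-1}G\mathsf T(u)\tau$. A diagonal entry in a row with twist eigenvalue $g'\neq g$ equals $1-g'/g$ at leading order. Every other entry lowers both the degree in $u$ and the total degree in $(u,\theta)$.

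In the block of $V_g$ the leading part is $\delta_{ij}\partial_u-\mathcal E_{ji}/u$. On highest-weight vectors its row determinant reduces to the product of the diagonal entries. Hence \eqref{rdet} gives, on $U$,
\begin{equation}\label{indicial}
\D_g\,u^e=u^{e-N_g}\Bigl(\gamma_g\prod_j(e-d_{g,j})+\sum_{i\ge1}\beta_i(e)u^{-i}\Bigr),
\end{equation}
where $\gamma_g\in\CC^\times$ and $\beta_i(e)\in\B$ has degree at most $i$ in $\theta$. Require that the coefficient of $u^{e-N_g}$ in $\D_gf_{g,j}$ vanish for each $e$ in \eqref{f}. This determines elements $\varphi(c_{g,j,e})\in\B$ recursively, with the stated bound on degrees.

\emph{Eigenvalues are solutions.} Fix $\bt$ and a joint eigenvector, and replace the operators by their eigenvalues. Choose $w$ such that $Q$ has no zero on $w+\mathbb Z$. By \eqref{mac}, the $N$ sequences
\[
u\mapsto H_{u-w-j+1}(w+j),\qquad u\in w+\mathbb Z,\quad j=0,\dots,N-1,
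\]
solve $\D f=0$ for $u-w\ge N-1$. Their values at $w-1,\dots,w+N-2$ form an invertible triangular matrix. The recurrence can be run in both directions, so they remain independent for large $u$.

A diagonal matrix element of a product of generators in the monomial basis of $S^sV$ is a polynomial in the exponents of the monomial. So $\sum_sz^sH_s$ is rational in $z$, with poles only at the points $g^{-1}$. For large $u$ our sequences thus have the form $\sum_gg^{u-w}f_g(u)$ with polynomials $f_g$, and then $\D_gf_g=0$.

By \eqref{indicial}, a polynomial solution of $\D_gf=0$ has one of the degrees $d_{g,j}$. There are $N$ solutions in total, so all these degrees occur. The solutions therefore have a basis \eqref{f}, whose coefficients are the eigenvalues of $\varphi(c)$. By \eqref{TQ}, the $T_k$ and the $T_k^\W$ agree up to a common factor. Comparing the ratios $T_N/T_0$ shows that this factor is $1$. In particular \eqref{WBE} holds.

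\emph{Solutions are eigenvalues.} The pairs $(c,\bt)$ which occur as eigenvalues form a closed set of dimension $L$, and its projection to $\Spec\W$ is finite. So every $c$ occurs for some ordering of the roots of $\det C$. For generic $c$ it occurs for every ordering, by \eqref{braid}.

By Lemma~\ref{free}, a generic $\bt$ has $d$ distinct solutions, so the spectrum is simple. Hence $\varphi(T_k^\W)=T_k$ generically, and so identically. This proves that $\varphi$ is surjective. It is injective because every $c$ is an eigenvalue.
\end{proof}

We identify $\W$ with $\B$. For generic or trivial twist, \cite[Theorem 4.2]{CLV} then shows that $\W$ is the Wronskian algebra of that paper in other coordinates. Put $\W(\bar\chi)=\W/(\chi-\bar\chi)$. Specialisation gives a surjection $\varphi_{\bt}:\W(\bar\chi)\to\B(\bt)$, and $\Bad$ is the set of $\bt$ for which it is not injective.

\section{The spin chain as an ideal}\label{sec:ideal}
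Put $A=\W\otimes_{\CC[\chi]}\CC[\theta]$ and $X=\Spec A$. A point $x=(c,\bt)$ of $X$ is a solution together with an ordering of the roots of $Q$. The algebra $A$ is a reduced complete intersection, free of rank $d$ over $\CC[\theta]$, and $\M$ is an $A$-module. Let $d^\pm$ be the dimensions of the eigenspaces $P_{12}=\pm1$ in $U$.

\subsection{Symmetric vectors}
Call $\psi\in\M$ \emph{symmetric} if
\begin{equation}\label{sym}
r_\ell\,\psi(\theta)=\Delta_{\ell,\ell+1}\,\psi(s_\ell\theta)\qquad\text{for all }\ell .
\end{equation}
These vectors are the invariants of a filtered action of $S_L$ on $\M$, whose associated graded action permutes sites and variables simultaneously \cite[Section 2.2]{MTV14}. By \eqref{braid} they form a $\W$-module.

Put $n=\sum_{g,j}(j-1)\lambda^g_j$, and let $n'$ be the same sum for the transposed diagrams. Products of Specht polynomials have degree $n$, so Frobenius reciprocity gives a graded invariant of degree $n$. Averaging lifts it to a symmetric vector $\omega\neq0$ of degree $n$.

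\begin{lemma}\label{det}
$\det(b_1\omega,\dots,b_d\omega)$ is a non-zero numerical multiple of $\Delta^{d^-}$.
\end{lemma}
\begin{proof}
Denote the determinant by $\Omega$. Every non-zero element of $\W$ divides a non-zero element of $\CC[\chi]$, so the $b_i\omega$ are independent over $\CC(\chi)$. A shortest relation between them over $\CC(\theta)$, with one coefficient equal to $1$, would have symmetric coefficients by \eqref{sym}. Hence $\Omega\ne0$.

Since $\det r_\ell=\Delta_{\ell,\ell+1}^{d^+}\Delta_{\ell+1,\ell}^{d^-}$, equation \eqref{sym} shows that $\Omega/\Delta^{d^-}$ is a symmetric function. It has no pole along $\Delta_{qp}=0$ for $p<q$. By symmetry it has no pole at all.

The polynomial \eqref{hilb} is palindromic, and $\sum h=L+n+n'$. So the mean of the $\deg b_i$ is $\frac12\bigl(\binom L2-n-n'\bigr)$, and
\[
\deg\Omega\le\tfrac d2\Bigl(\tbinom L2-(n'-n)\Bigr)=\tbinom L2d^- .
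\]
The equality holds because the trace of $\sum_{p<q}P_{pq}$ on $U$ equals both $\binom L2(d^+-d^-)$ and $d$ times the sum $n'-n$ of the contents. Thus $\Omega/\Delta^{d^-}$ is constant.
\end{proof}

In particular $A\simeq A\omega$ has full rank in $\M$. An element of $A$ therefore has the same characteristic polynomial over $\CC[\theta]$ on $A$ and on $\M$.

\subsection{Resonance ideals}
For $p\neq q$ define ideals of $A$ by
\begin{equation}\label{I}
K_p=\bigl(T_1(\theta_p),\dots,T_N(\theta_p)\bigr),\qquad I_{pq}=K_p+(\Delta_{pq}),\qquad J=\bigcap_{p<q}I_{pq}.
\end{equation}

\begin{lemma}\label{CM}
Let $\mathcal I=(T_0(u),\dots,T_N(u))\subset\W[u]$ and $\N=\mathcal I/(Q(u))$. Then $\N\simeq\coker C(u)^{\mathsf t}$ and $K_p\simeq\coker C(\theta_p)^{\mathsf t}$, with $T_k$ corresponding to the $k$th basis vector up to sign. The rings $A/K_p$ and $A/I_{pq}$ are zero or Cohen--Macaulay of pure dimension $L-1$.
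\end{lemma}
\begin{proof}
The zero set of $\mathcal I$ lies in the set $Q(u)=Q(u+1)=0$, which has codimension two. By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis}, $\mathcal I\simeq\coker C^+(u)^{\mathsf t}$, and $\W[u]/\mathcal I$ is zero or Cohen--Macaulay of pure dimension $L-1$. Dividing by $T_0=Q$ gives the formula for $\N$.

The ring $A$ is obtained from $\W[u]/(Q(u))$, with $u=\theta_p$, by adjoining the remaining roots of $Q$ in order. This extension is finite and free, which gives the claims on $K_p$. The ring $A/I_{pq}$ is obtained in the same way from $\W[u]/\mathcal I$, with $\theta_p=u$ and $\theta_q=u+1$.
\end{proof}

\begin{lemma}\label{fusion}
If $\theta_{\ell+1}=\theta_\ell+1$, then all $T_k(\theta_\ell)$ vanish on vectors fixed by $P_{\ell,\ell+1}$.
\end{lemma}
\begin{proof}
The factors of the two sites in \eqref{T} give
\[
(\sP_{\ell+1}-1)\sP_\ell=\sP_\ell(P_{\ell,\ell+1}-1)+\sum_{i\ne j}P_{i,\ell+1}P_{j,\ell},
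\]
where $i,j$ label auxiliary factors. On a vector antisymmetric in $i,j$ and symmetric in $\ell,\ell+1$, the terms $(i,j)$ and $(j,i)$ cancel.
\end{proof}

\begin{lemma}\label{codim1}
Let $S$ be the localisation of $\CC[\theta]$ at the prime $(\Delta_{pq})$, and denote by a subscript $S$ the extension of scalars. Then $I_{pq}A_S=t_pA_S$, and $t_pt_q/\Delta_{pq}$ is a unit of $A_S$. If $p<q$, then $\Delta_{pq}\M_S=t_pA_S\,\omega$.
\end{lemma}
\begin{proof}
The group $S_L$ acts on $A$, so we may assume $p<q$. Intertwiners which do not exchange $\theta_p$ with $\theta_q$ are invertible over $S$, and by \eqref{sym} they preserve $\omega$ up to units. So we may assume $q=p+1$.

By \eqref{sym}, $A_S\omega$ lies in the module of those $\psi\in\M_S$ which are fixed by $P_{pq}$ modulo $\Delta_{pq}$. This module has colength $d^-$ in $\M_S$. So does $A_S\omega$, by Lemma~\ref{det}. Hence they are equal. It follows that $\Delta_{pq}\M_S=J'\omega$ for an ideal $J'\subset A_S$ of colength $d^+$.

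Lemma~\ref{fusion} gives $t_pA_S\subset I_{pq}A_S\subset J'$. By \eqref{tp}, $\det t_p$ has valuation $d^+$, so $t_pA_S$ also has colength $d^+$. The three ideals thus coincide, and $\M_S\simeq A_S$.

Finally, in the product $t_pt_q$ the adjacent factors $R_{pq}R_{qp}$ give $\Delta_{pq}\Delta_{qp}$. All other factors are invertible over $S$.
\end{proof}

\begin{theorem}\label{ideal}
For any diagonalisable twist and any sector, $\Delta\M=J\omega$. Hence $\M\simeq J$ as $A$-modules, and for every $\bt\in\CC^L$ there is an isomorphism of $\W(\bar\chi)$-modules
\[
U\simeq J/(\theta-\bt)J .
\]
The generalised eigenspace of a solution $c$ has dimension equal to the multiplicity of $c$. The dimension of its left eigenspace is the minimal number of generators of $J$ at the point $(c,\bt)$.
\end{theorem}
\begin{proof}
The modules $\Delta\M$ and $A\omega$ are free over $\CC[\theta]$, so each is the intersection of its localisations at primes of height one. By Lemma~\ref{det} these localisations agree, except at the primes $(\Delta_{pq})$ with $p<q$. At those primes Lemma~\ref{codim1} applies. Thus $\Delta\M$ consists of the vectors $y\omega$ with $y\in A$ and $y\in I_{pq}A_S$ for all $p<q$.

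By Lemma~\ref{CM}, $A/I_{pq}$ is torsion-free over $\CC[\theta]/(\Delta_{pq})$. So $A\cap I_{pq}A_S=I_{pq}$, which proves the first claim. The claim on multiplicities follows from the equality of characteristic polynomials, and the last claim from Nakayama's lemma.
\end{proof}

Condition \eqref{old} says that $\Delta(\bt)\ne0$. In that case $J=A$ near $\bt$, and we recover the theorem of \cite{CLV}.

\subsection{Divisors}
By a \emph{divisor} on $X$ we mean a reflexive fractional ideal which is principal at all points of codimension one. Since $X$ is Gorenstein, a divisor is determined by its stalks at these points, and divisors form a group \cite[Section 2]{Har}. By Lemmas~\ref{CM} and~\ref{codim1}, $I_{pq}$ defines a divisor $D_{pq}$. Put
\[
D=\sum_{p<q}D_{pq},\qquad E_p=\sum_{q\ne p}D_{pq},\qquad E'_p=\sum_{q\ne p}D_{qp}.
\]
The ideal of $D$ is $J$. The ideal of $E_p$ is $K_p$, because $T_N(\theta_p)\propto\prod_{q\neq p}\Delta_{pq}$.

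Fix $x=(c,\bt)$. Write $D_1\sim D_2$ if $D_1-D_2$ is principal near $x$. Equivalent divisors have isomorphic ideals at $x$. Note that $D_{pq}$ can pass through $x$ only if $\bt_q=\bt_p+1$.

\begin{lemma}\label{rules}
The following hold at $x$.
\begin{enumerate}
\item[(i)] $E_p\sim E'_p$, and $\sum_{p:\,\bt_p=a}E_p\sim0$ for every $a$.
\item[(ii)] $E_p\sim0$ if and only if $\rk C(\bt_p)=N-1$.
\item[(iii)] If $\rk C^+(\bt_p)=N$, then $I_{pq}=(1)$. If $\rk C^-(\bt_p)=N-1$, then $I_{pq}=(\Delta_{pq})$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{tp} and Lemma~\ref{codim1}, the divisor of $t_p$ is $E_p-E'_p+\sum_q\operatorname{div}\Delta_{qp}$. Near $x$ we have $\sum_{\bt_p=a}E_p=\sum_{\bt_q=a+1}E'_q\sim\sum_{\bt_q=a+1}E_q$. Iterating this ends with an empty sum, which proves (i).

Part (ii) follows from $K_p\simeq\coker C(\theta_p)^{\mathsf t}$. The first claim of (iii) is clear. For the second, \eqref{TQ} at $u=\theta_p$ expresses every $T_k(\theta_p)$ as a multiple of $T_N(\theta_p)$.
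\end{proof}

\section{Specialisation of the isomorphism}\label{sec:spec}
\subsection{Crossings}
We call $\bt_p$ the \emph{value} of the site $p$, and denote by $m_a$ the number of sites of value $a$. A root $a$ of $Q$ is a \emph{node}. Two nodes $a,a+1$ are the ends of the \emph{bond} $a$. Place the sites on a circle. Four sites, not necessarily adjacent, form
\begin{itemize}
\item a \emph{crossing of type I} at the bond $a$ if their values in cyclic order are $a,\,a+1,\,a,\,a+1$;
\item a \emph{crossing of type II} at the node $a$ if their values in cyclic order are $a,\,a+1,\,a,\,a-1$.
\end{itemize}
Now fix a solution $c$. We say that
\begin{itemize}
\item the bond $a$ is \emph{degenerate} if $\rk C^+(a)<N$ and $\rk C^-(a)<N-1$;
\item the node $a$ is \emph{degenerate} if $\rk C(a)\le N-2$.
\end{itemize}
If the node $a$ is degenerate, then $m_a\ge2$, both $a\pm1$ are nodes, and both adjacent bonds are degenerate. A crossing is \emph{active} for $c$ if its bond (type I) or its node (type II) is degenerate.

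Let $\mathcal A$ be the set of bonds with an active crossing of type I. The solution is \emph{separated} if no bond of $\mathcal A$ ends at a degenerate node. For each degenerate node $a$, choose sites $r_a,q_a$ of values $a-1,a+1$. Let $\Pi_a$ be the set of sites of value $a$ on the positively oriented arc from $r_a$ to $q_a$. Finally, let $D^{(a)}$ be the sum of the $D_{pq}$ over all $p<q$ with $\bt_p=a$ and $\bt_q=a+1$.

\begin{lemma}\label{reduce}
If the solution is separated, then
\begin{equation}\label{red}
D\sim\sum_{a\in\mathcal A}D^{(a)}+\sum_{a\ \text{\rm degenerate node}}\ \sum_{p\in\Pi_a}E_p .
\end{equation}
\end{lemma}
\begin{proof}
Near $x$ we have $D=\sum_aD^{(a)}$. Non-degenerate bonds can be dropped by Lemma~\ref{rules}(iii). Consider a bond $a$ without a crossing of type I, and fix sites $p_0,q_0$ of values $a,a+1$. The absence of a crossing means that
\[
[p<q]=[p<q_0]+[p_0<q]-[p_0<q_0]
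\]
for all $p,q$ of these values. By Lemma~\ref{rules}(i),
\[
D^{(a)}\sim\sum_{\bt_p=a}[p<q_0]\,E_p+\sum_{\bt_q=a+1}[p_0<q]\,E_q .
\]
Terms at non-degenerate nodes can be dropped by Lemma~\ref{rules}(ii). At a degenerate node $a$ both adjacent bonds are of the kind just considered, so $E_p$ gets the coefficient $[p<q_a]+[r_a<p]$. This differs from the indicator function of $\Pi_a$ by a constant, which is removed by Lemma~\ref{rules}(i).
\end{proof}

\begin{lemma}\label{jet}
Let the bond $a$ be degenerate. Then $m_a,m_{a+1}\ge2$ if and only if there are a row $\xi\ne0$ and a column $\eta\ne0$ with
\begin{equation}\label{xieta}
\xi\,C^+(a)=0,\qquad C^-(a)\,\eta=0,\qquad \xi\,\partial_uC^-(a)\,\eta=0 .
\end{equation}
If $m_a\ge2$ and $m_{a+1}=1$, then the node $a$ is degenerate.
\end{lemma}
\begin{proof}
Take $\xi,\eta$ satisfying the first two equations. Consider either of the two square matrices obtained from $C^+(a)$ by deleting the first or the last column. If it has corank one, the derivative of its determinant is a non-zero multiple of $\xi\,\partial_uC^-(a)\,\eta$. If it has larger corank, that derivative vanishes.

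This proves everything, except the existence of $\xi,\eta$ when both coranks exceed one. In that case either $\rk C^-(a)\le N-3$ or $\rk C^+(a)=N-2$. So $\eta$ or $\xi$ ranges over a space of dimension at least two, and the third equation can be met.
\end{proof}

\subsection{Criterion for a solution}
\begin{theorem}\label{criterion}
Let $\bt\in\CC^L$ be arbitrary, let $c$ be a solution of \eqref{WBE}, and let $\W_c$ be the corresponding local factor of $\W(\bar\chi)$. The following are equivalent:
\begin{enumerate}
\item[(a)] the joint eigenspace of $c$ in $U$ is one-dimensional;
\item[(b)] the generalised eigenspace of $c$ is the regular representation of $\W_c$;
\item[(c)] $\varphi_{\bt}$ is injective on $\W_c$;
\item[(d)] no crossing is active for $c$.
\end{enumerate}
\end{theorem}
\begin{proof}
The algebra $\W_c$ is a local Artinian complete intersection, so it has a one-dimensional socle. A faithful module therefore contains a free submodule of rank one. By the dimension count in Theorem~\ref{ideal}, (b) and (c) are equivalent. Both say that the left eigenspace is one-dimensional, that is, $D\sim0$. Condition (d) is invariant under reversal of the chain. It thus suffices to prove that $D\sim0$ is equivalent to (d).

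Assume (d). Then $\mathcal A$ is empty. Each $\Pi_a$ contains none or all of the sites of value $a$, since otherwise there would be an active crossing of type II. Lemmas~\ref{reduce} and~\ref{rules}(i) give $D\sim0$.

Conversely, fix an active crossing. We first reduce to the case of generic remaining inhomogeneities. Define a closed set $Z\subset\Spec\W\times\CC$ of pairs $(c,a)$ as follows. For type II, impose $\rk C(a)\le N-2$. For type I, impose that \eqref{xieta} have a solution.

Each condition is the pull-back of an irreducible subvariety of codimension four in an affine space of matrices. For type II this is standard. For type I, fixed $\xi,\eta$ impose $2N+1$ independent linear conditions on the pair $(C^+,\partial_uC^-)$. They range over $\mathbb P^{N-1}\times\mathbb P^{N-2}$ and are unique for a generic pair, so the codimension is $(2N+1)-(2N-3)=4$.

Hence every component of $Z$ has dimension at least $L-3$. By Lemma~\ref{jet}, our point lies in $Z$, and everywhere on $Z$ the polynomial $Q$ has the four roots prescribed by the crossing. Adjoining the other $L-4$ roots in order gives a finite flat cover of $Z$, which is a closed subset of $X$ containing $x$. It is finite over the affine subspace of dimension $L-3$ defined by the crossing, so each of its components dominates that subspace.

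Thus $x$ is a limit of points at which the same crossing is active and the other inhomogeneities are generic. Being principal is an open condition, so we may assume that $x$ is such a point.

\emph{Type II.} Let $p,p',q,r$ have the values $a,a,a+1,a-1$. Near $x$ we have
\[
D_{pq}=E_p\sim D_{rp},\qquad D_{p'q}=E_{p'}\sim D_{rp'},\qquad E_p+E_{p'}\sim0 .
\]
The crossing gives $D\sim\pm E_p$, which is not principal by Lemma~\ref{rules}(ii).

\emph{Type I.} Let $p,p',q,q'$ have the values $a,a,a+1,a+1$. Lemma~\ref{rules}(i) gives $D_{pq}\sim-D_{pq'}\sim D_{p'q'}\sim-D_{p'q}$. The crossing gives $D\sim\pm D_{pq}$.

Suppose that $I_{pq}$ is principal at $x$. It is then generated by some $T_k(\theta_p)$ or by $\Delta_{pq}$. The exchange of $\theta_q$ and $\theta_{q'}$ is an automorphism of $X$ which fixes $x$. In the first case it shows that $D_{pq}=D_{pq'}$ near $x$. This is impossible, since both divisors pass through $x$ and they lie over different hyperplanes.

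In the second case it shows that $K_p$ is generated by $\Delta_{pq}\Delta_{pq'}$, and so by $T_N(\theta_p)$. By Lemma~\ref{CM}, the last basis vector then generates $\coker C(a)^{\mathsf t}$. This means that $\rk C^-(a)=N-1$, contrary to the degeneracy of the bond.
\end{proof}

\begin{example}
Take $G=1$, $\Lambda=(2,2)$ and $\bt=(0,1,0,-1)$. The span of $(u+1)(u+2)$ and $u(u+1)(u+2)$ is a solution with $C(0)=0$. The crossing of type II is active, and the whole two-dimensional space $U$ is an eigenspace. For the order $(0,0,1,-1)$ the same solution gives a Jordan block, although this order also violates \eqref{old}.
\end{example}

\subsection{Criterion for a sector}
It remains to decide in which sectors a crossing is active for some solution. By \eqref{braid}, the kernel of $r_\ell$ is invariant under the Bethe algebra.

\begin{lemma}\label{kernel}
If $(\bt_\ell,\bt_{\ell+1})=(a,a+1)$, every eigenvalue on $\ker r_\ell$ has $\rk C^+(a)<N$. If $(\bt_\ell,\bt_{\ell+1})=(a+1,a)$, every eigenvalue on $\ker r_\ell$ has $\rk C^-(a)<N-1$.
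\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{fusion}. In the second, $\ker r_\ell$ is constant along the hyperplane $\Delta_{\ell+1,\ell}=0$. By continuity of the spectrum we may take a generic point of this hyperplane. By \eqref{tp}, $t_\ell$ vanishes on $\ker r_\ell$. If the rank were $N-1$, Lemmas~\ref{rules}(iii) and~\ref{codim1} would make $t_\ell$ a unit at this eigenvalue.
\end{proof}

Say that $\Lambda$ is \emph{of hook type} if it is a single hook, or if it consists of two diagrams, a row and a column. A single box counts as both a row and a column.

\begin{theorem}\label{sector}
For $L\le3$ the set $\Bad$ is empty. For $L\ge4$ and any diagonalisable twist, $\Bad$ consists exactly of the following points.
\begin{center}
\begin{tabular}{l|l}
sector $\Lambda$ & $\bt\in\Bad$ if and only if\\\hline
a single row or a single column & never\\
any other sector of hook type & $\bt$ has a crossing of type I\\
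the single diagram $(2,2)$ & $\bt$ has a crossing of type II\\
all other sectors & $\bt$ has a crossing of either type
\end{tabular}
\end{center}
The algebra $\B(\bt)$ is maximal commutative in $\operatorname{End}U$ if and only if $\bt\notin\Bad$.
\end{theorem}
\begin{proof}
A crossing needs four sites, so let $L\ge4$. The set of solutions does not depend on the order of the inhomogeneities. We may therefore reorder them when looking for a degenerate bond or node.

\emph{Type I.} Take $\bt=(a,a+1,a+1,a,\dots)$. By Lemma~\ref{kernel}, the bond $a$ is degenerate for every eigenvalue on $\ker r_1\cap\ker r_3$. This space is given by $P_{12}=1$ and $P_{34}=-1$, so it is zero only if $P_{12}=P_{34}$ on $U$.

That equality fails if $\Lambda$ has more than one diagram, because $P_{12}$ can change the eigenvalue of $G_1$ and $P_{34}$ cannot. For a single diagram it holds only for a row, a column or $(2,2)$, since the double transpositions must act trivially.

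For a row or a column, $d=1$ and $\Bad$ is empty. For $(2,2)$, a solution of \eqref{xieta} would give a non-zero polynomial of degree at most three with zeros at $a$, $a-2$ and a double zero at $a-1$. So no crossing of type I is active in this sector.

\emph{Type II.} If $\Lambda$ is of hook type, then $N-1$ rows of $C$ come from independent polynomials of degree less than $N$ with the same $g$. These rows are independent for every $u$, so no node is degenerate.

Otherwise $\Lambda$ contains a collection with four boxes which is not of hook type. By Pieri's rule, the restriction of $U$ to $S_4$ then contains the Specht module $(2,2)$. Take $\bt=(a,a+1,a-1,a,\dots)$ with generic remaining entries.

In this Specht module $P_{34}=P_{12}$. If $\psi\ne0$ is fixed by $P_{12}$, then $r_2\psi=(1+2P_{23})\psi$ is non-zero and changes sign under $P_{12}$. Hence $\psi$ lies in the invariant subspace $\ker r_1\cap\ker(r_3r_2)$, where $r_3$ refers to the order $(a,a-1,a+1,a,\dots)$.

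By Lemma~\ref{kernel}, the bond $a$ is degenerate for an eigenvalue on this subspace. By Lemma~\ref{jet}, the node $a$ is degenerate as well. Degeneracy is a closed condition and $X\to\CC^L$ is finite, so such a solution exists for all values of the remaining entries. The table now follows from Theorem~\ref{criterion}.

Finally, the regular representation is its own commutant. For any $\bt$ the commutant of $\B(\bt)$ has dimension at least $d$, by semicontinuity. For $\bt\in\Bad$ we have $\dim\B(\bt)<d$, so $\B(\bt)$ is not maximal.
\end{proof}

\section{Dimensions of eigenspaces}\label{sec:dim}
\subsection{The product formula}
For a partition $\mu$ put $M_\mu=\bigoplus_i\CC[v]/(v^{\mu_i})$. Symmetric polynomials in $v_1,\dots,v_k$ act on $\wedge^kM_\mu$. Let $\kappa(\mu,k)$ be the minimal number of generators of this module.

Since $M_\mu$ is self-dual, $\kappa(\mu,k)$ is also the dimension of the joint kernel of the elementary symmetric polynomials. This kernel is the solution space of the \emph{shuffle equations} studied in \cite{MWY,HNSS}. Duality of exterior powers gives $\kappa(\mu,k)=\kappa(\mu,|\mu|-k)$. For example, $\kappa((1^e),k)=\binom ek$, and $\kappa(\mu,1)$ is the number of parts of $\mu$.

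We attach the following data to a separated solution.
\begin{itemize}
\item For a degenerate node $a$, let $\nu_a$ list the orders of vanishing at $u=a$ of the invariant factors of the polynomial matrix $C(u)$. It is a partition of $m_a$.
\item For $a\in\mathcal A$, let $\rho_a$ and $\rho'_a$ be the least orders of vanishing at $u=a$ of the maximal minors of $C^+(u)$ and of $C^-(u)$, respectively.
\item For $a\in\mathcal A$, keep only the sites of values $a$ and $a+1$. On the circle they form $2k$ alternating blocks of equal values. Let $\mu_a$ be the partition of $\rho_a+\rho'_a$ into $k$ parts defined by this rule: for $j<k$, the sum of its $j$ smallest parts is the least total length of $j$ pairwise non-adjacent blocks.
\end{itemize}
The proof below shows that the last rule does define a partition.

\begin{theorem}\label{dimension}
The joint eigenspace of a separated solution has dimension
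\begin{equation}\label{formula}
\prod_{a\in\mathcal A}\kappa(\mu_a,\rho_a)\prod_{a\ \text{\rm degenerate node}}\kappa(\nu_a,|\Pi_a|).
\end{equation}
\end{theorem}

The hypothesis is automatic in each of the following cases: the sector is of hook type; $\bt$ has no crossing of type I; no repeated value $a$ has both $a+1$ and $a-1$ among the inhomogeneities.

\begin{example}
Take the untwisted $\gl_2$ chain with $L=2k$, $\bt=(0,1,\dots,0,1)$ and $\Lambda=(k+j,k-j)$, where $0<j<k$. Let $h(u)-h(u-1)=u^j(u+1)^j$. The span of $(u+1)^{k-j}$ and $(u+1)^{k-j}h(u)$ is a solution with $\rho'_0=k-j$.

For even $j$ we have $\rho_0=j$ and $\mu_0=(1^k)$, so the eigenspace has dimension $\binom kj$. For odd $j$ we have $\rho_0=j+1$ and $\mu_0=(2,1^{k-1})$, and the dimension is $\binom kj+\binom{k-1}{j+1}$.
\end{example}

\subsection{Proof of the formula}
We use the description of exterior powers due to Laksov and Thorup \cite{LT}. Let $S$ be a regular local $\CC$-algebra with residue field $\CC$. Let $F\in S[v]$ be monic and congruent to $v^e$ modulo the maximal ideal. The \emph{factorisation algebra} $S_k$ is the universal $S$-algebra over which $F=\alpha\beta$ with $\alpha,\beta$ monic and $\deg\alpha=k$.

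\begin{lemma}\label{wedge}
Let $\N\subset S[v]/(F)$ be an ideal which is free of rank $e$ over $S$, with $\N\otimes_S\CC\simeq M_\mu$. Then $\wedge^k_S\N$ is isomorphic to the ideal of $S_k$ generated by the determinants of $k$-tuples of elements of $\N$ in the free module $S_k[v]/(\alpha)$. This ideal is free over $S$, and its minimal number of generators is $\kappa(\mu,k)$.
\end{lemma}
\begin{proof}
Division by the Vandermonde determinant identifies $\wedge^kS[v]$ with the symmetric polynomials in the roots of $\alpha$. It sends a wedge product to the determinant in the statement. Passing to $S[v]/(F)$ amounts to setting the remainder of $F$ modulo $\alpha$ to zero, so $\wedge^k(S[v]/(F))\simeq S_k$. The module $\wedge^k\N$ is free of the same rank and embeds in it. Reduction modulo the maximal ideal of $S_k$ gives the number of generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
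Expression \eqref{formula} is invariant under reversal of the chain. So it suffices to count the generators of the ideal of the right-hand side of \eqref{red}.

Let $W$ be the completion of $\W$ at $c$, and $\mathcal O$ the completion of $A$ at $x$. Put $\sigma_p=\theta_p-\bt_p$ and $R_a(v)=\prod_{\bt_p=a}(v-\sigma_p)$. By Hensel's lemma $R_a\in W[v]$. The ring $\mathcal O$ is the tensor product over $W$ of the algebras $\mathcal O_a$ obtained by adjoining the ordered roots of $R_a$.

We construct ideals in these factors which are free over $W$. Such ideals are reflexive, so they can be identified at primes of height one. At such a prime at most one of the differences $\sigma_p-\sigma_q$, $p<q$, vanishes.

\emph{Degenerate nodes.} The component at $u=a+v$ of the module $\N$ of Lemma~\ref{CM} is an ideal of $W[v]/(R_a)$. It is the cokernel of a square matrix whose determinant is $R_a$ up to a unit. So it is free of rank $m_a$ over $W$, and its fibre is $M_{\nu_a}$.

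Apply Lemma~\ref{wedge} with $\alpha=\prod_{p\in\Pi_a}(v-\sigma_p)$, and extend scalars to $\mathcal O_a$, which is free over the factorisation algebra. We get an ideal which is free over $W$ and has $\kappa(\nu_a,|\Pi_a|)$ generators.

At a prime of height one where the roots of $R_a$ are distinct, this ideal is $\prod_{p\in\Pi_a}K_p$. Where two of them coincide, $Q(u)$ and $Q(u+1)$ are coprime and both ideals are trivial. So we have found the ideal of $\sum_{p\in\Pi_a}E_p$.

\emph{Normal form at a bond $a\in\mathcal A$.} Both ends are non-degenerate. Hence $C^-(a)$ has rank $N-2$, while $C(a)$, $C(a+1)$ and $C^+(a)$ have rank $N-1$. Work over $W[[v]]$. Using row operations and the columns of $C^-$, reduce $C^+(a+v)$ to an identity block and the matrix
\[
\begin{pmatrix}\epsilon&\beta&1\\ \alpha&\gamma&0\end{pmatrix},
\]
whose middle column represents $C^-$. Here $\epsilon$ is a unit, and $\alpha,\beta,\gamma$ are not. Up to units, $\gamma=R_a$ and $\epsilon\gamma-\alpha\beta=R_{a+1}$.

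The maximal minors of $C^+$ generate $(\alpha,\gamma)$, and those of $C^-$ generate $(\beta,\gamma)$. If necessary, add the middle column to the first, and the second row to the first. Then $\alpha$ and $\beta$ have orders $\rho_a$ and $\rho'_a$ in $v$ at the point $c$. Let $\alpha_a,\beta_a$ be their Weierstrass polynomials. We obtain
\begin{equation}\label{normal}
R_{a+1}+y_aR_a=\text{unit}\cdot\alpha_a\beta_a,\qquad I_{pq}=\bigl(\sigma_p-\sigma_q,\ \alpha_a(\sigma_p)\bigr),
\end{equation}
where $y_a$ is a unit of $W[[v]]$ and $p,q$ have the values $a,a+1$.

\emph{Deformation.} Let $S'$ be the power series ring over $W$ in new variables which deform independently
\begin{itemize}
\item the non-leading coefficients of $R_a$, for every end $a$ of a bond in $\mathcal A$;
\item the first $\rho_a+\rho_a'$ coefficients of $y_a$, for every $a\in\mathcal A$.
\end{itemize}
Let $F_a$ be the Weierstrass polynomial of the deformed $R_{a+1}+y_aR_a$. It has degree $\rho_a+\rho'_a$.

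The non-leading coefficients of all the $F_a$ are part of a regular system of parameters of $S'$. Indeed, varying $R_{a+1}$ produces the powers $v^i$ with $i<m_{a+1}$, and varying $y_a$ produces those with $i\ge m_a$. If $m_a>m_{a+1}$, then $\deg F_a=m_{a+1}$, so no power is missed. The dependence on the $R_a$ is triangular in $a$.

Let $B'$ be the tensor product over $S'$ of the factorisation algebras of the $F_a$, with first factors of degrees $\rho_a$. By what we have just shown, $B'$ is regular. Equation \eqref{normal} defines a specialisation $B'\to W$. Let $S$ and $B$ be obtained from $S'$ and $B'$ by adjoining the ordered roots $\sigma_p$ of the deformed $R_a$. The ring $S$ is regular as well.

\emph{The ideal of a bond.} For $a\in\mathcal A$ and $0\le j\le L$, put
\[
h_j=\prod_{p\le j,\ \bt_p=a}(v-\sigma_p)\prod_{q>j,\ \bt_q=a+1}(v-\sigma_q).
\]
Thus $h_0=R_{a+1}$ and $h_L=R_a$. Let $\N_a$ be the ideal of $S[v]/(F_a)$ generated by the $h_j$. They satisfy
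\[
h_j=(v-\sigma_j)h_{j-1}\ \text{ if }\bt_j=a,\qquad h_{j-1}=(v-\sigma_j)h_j\ \text{ if }\bt_j=a+1,
\]
and $h_j=h_{j-1}$ otherwise. By the Hilbert--Burch theorem these relations generate all relations over $S[[v]]$. Adding $h_0+y_ah_L=0$ presents $\N_a$ by a square matrix whose determinant is $F_a$ up to a unit. So $\N_a$ is free of rank $\deg F_a$ over $S$.

At the closed point, eliminate the redundant generators. This leaves a cyclic bidiagonal $k\times k$ matrix, whose entries are units times $v^b$, with $b$ running over the $2k$ block lengths. A minor of size $j<k$ has at most one term, and the terms correspond to choices of $j$ pairwise non-adjacent blocks. The determinant has order $\rho_a+\rho'_a$. Hence $\N_a\otimes_S\CC\simeq M_{\mu_a}$.

By Lemma~\ref{wedge}, $\mathcal P=\bigotimes_{a\in\mathcal A}\wedge^{\rho_a}\N_a$, with the product taken over $S$, is an ideal of $B$. It is free over $S$ and has $\prod_a\kappa(\mu_a,\rho_a)$ generators. It is thus a maximal Cohen--Macaulay module over the regular ring $B'$, and so it is free over $B'$. Therefore $\mathcal P\otimes_{B'}W$ is free over $W$. It has the same rank as $B\otimes_{B'}W$, which is the product of the $\mathcal O_a$ over the ends of the bonds in $\mathcal A$.

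The image of $\mathcal P\otimes_{B'}W$ in $\mathcal O$ generates the product of the zeroth Fitting ideals of the modules $\mathcal O[v]/(\alpha_a,h_0,\dots,h_L)$. Localise at a prime of height one. The $h_j$ generate the unit ideal unless $\sigma_p=\sigma_q$ for sites $p<q$ of values $a,a+1$. In that case they generate $(v-\sigma_p,v-\sigma_q)$, and the Fitting ideal is $I_{pq}$ by \eqref{normal}.

The map $\mathcal P\otimes_{B'}W\to B\otimes_{B'}W$ is thus generically surjective between free modules of equal rank, and so it is injective. Its image is the ideal of $\sum_{a\in\mathcal A}D^{(a)}$.

\emph{Conclusion.} Since the solution is separated, the ideals constructed for $\mathcal A$ and for the degenerate nodes lie in different tensor factors of $\mathcal O$. Their product is their tensor product over $W$, extended by the remaining factors. It is free over $W$, so it is the ideal of the right-hand side of \eqref{red}. Numbers of generators multiply, which gives \eqref{formula}.
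\end{proof}

\section{Summary}
For any diagonalisable twist and any inhomogeneities, a sector of the chain is a specialisation of the ideal \eqref{I}. The sufficient condition \eqref{old} is thereby replaced by necessary and sufficient conditions, both for a single solution and for a whole sector. The isomorphism between the Wronskian and Bethe algebras is obstructed only by crossings, and only at the solutions for which a crossing is active.

We have not obtained a product formula for solutions which are not separated. Their eigenspaces have dimension at least two by Theorem~\ref{criterion}. The exact dimension is the number of generators of the ideal $J$ of the reversed chain. It is at most $\prod_am_a!$, since the completion of $J$ is free of this rank over $W$. Non-diagonalisable twists and higher representations at the sites are not treated here.

\end{document}
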